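# How much can the odd fermion cost? Odd-even staggering in the trapped unitary Fermi gas beyond the local density approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the odd-even staggering of the harmonically trapped unitary Fermi gas without prescribing the pairing field. For the full many-body Hamiltonian in three dimensions, we prove that a Lieb–Thirring stability inequality implies $E(Q+1)+E(Q-1)-2E(Q)\le CQ^{1/9}\hbar\omega$ for every particle number $Q$. The same bound follows for the spin gap and for the locally averaged modulus of the staggering. This gives the upper half of Son's scaling law with no mean-field, probe or edge-localization assumption. We then solve the edge problem self-consistently in $4-\epsilon$ dimensions and obtain both leading low-energy constants of the edge fermion analytically. The Son parameter grows as $\chi\simeq\frac12(\frac32\ln\frac1\epsilon)^{2/3}$. The local-density Airy problem misses this term, so it is not the leading order of a controlled expansion.

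## 1 Introduction

Spin-½ fermions with infinite scattering length and vanishing interaction range have no intrinsic scale. In a harmonic trap their ground-state energy $E(Q)$ is therefore a universal function of the particle number. We set $\hbar=m=\omega=1$. Pairing shows up in

$$\Delta_{\rm stag}(Q)=E(Q)-\tfrac12\big(E(Q-1)+E(Q+1)\big),\tag{1.1}$$

which we use for both parities. In a paired system it is positive for odd $Q$ and negative for even $Q$.

Son [1] argued that an unpaired fermion sits at the edge of the cloud, in a layer of width $\ell_\delta\sim Q^{-1/18}$. Dimensional analysis then gives, for large odd $Q$,

$$\Delta_{\rm stag}(Q)\simeq\chi\,\ell_\delta^{-2}=\chi\,\xi^{1/6}(24Q)^{1/9},\tag{1.2}$$

where $\xi$ is the Bertsch parameter.

Beane, Orlando and Reffert [2] developed this picture in two ways. They added a fermion, assumed to live on the edge, to the effective field theory (EFT) of [3,4], with $\chi$ and a surface mass $M_\parallel$ as free constants. They also treated the fermion as a probe in a Bogoliubov–de Gennes (BdG) Hamiltonian, with the gap taken from the local density approximation (LDA). The resulting coupled Airy problem gives $\chi=0.72(2)$.

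Two questions remain. First, none of these arguments derives the exponent from the many-body Hamiltonian. Second, large $Q$ does not control the LDA at the edge [1,4], although it is described as a leading order in [2]. In edge units, where $\mu-V=-z$, the gradient expansion of the gap used there reads $\sigma=-yz+y_1/z^2+\dots$, which contains no small parameter. The self-consistent edge problem is also left open in the later work [5].

We address these questions in turn:

- We bound the staggering of the exact many-body system, by cutting a few particles out of the ground state and putting back one more or one fewer.
- We compute $\chi$ and $M_\parallel$ in the $\epsilon$ expansion [6], as suggested for $\chi$ in [1]. This expansion has been applied to other inhomogeneous problems in [7].

For the first part, let

$$H=T+\sum_iV(x_i),\qquad T=-\tfrac12\sum_i\nabla_i^2+W,\qquad V(x)=\tfrac12|x|^2 .$$

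For each particle number, $W$ is a bounded symmetric function of the positions. It has range $b$: it vanishes for one particle and is additive over groups at distance at least $b$. The unitary gas is the limit $b\to0$, at fixed $Q$, of a resonant interaction that is stable against collapse.

Our one hypothesis is stability in the Lieb–Thirring form [8]. For some $\kappa>0$, every normalized fermionic state with density $n$ satisfies

$$\langle T\rangle\ge\kappa\int n^{5/3}.\tag{LT}$$

The LDA would give equality with $\kappa=\frac3{10}(3\pi^2)^{2/3}\xi$, but any positive $\kappa$ is enough here. The hypothesis is unchanged when the interaction is rescaled to a shorter range, and it says nothing about pairing or the edge. We assume it and do not prove it. For rigorous work on the stability of zero-range fermions, see [9].

**Theorem.** *Assume (LT). There are $c,C>0$, depending only on $\kappa$, such that for all $Q\ge1$ and $b\le cQ^{-3/2}$:*

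*(a) $E(Q+1)+E(Q-1)-2E(Q)\le CQ^{1/9}$.*

*(b) For every integer $P$ with $Q^{2/9}\le P\le Q$,*
$$\frac1P\sum_{q=Q+1}^{Q+P}|\Delta_{\rm stag}(q)|\le CQ^{1/9}.$$

*(c) Some $Q$-particle state with $S_z\neq0$ has energy at most $E(Q)+CQ^{1/9}$.*

The bounds are uniform in $b$, so they pass to the zero-range limit. In particular, the exponent in (1.2) cannot exceed $1/9$.

For the second part, with $d=4-\epsilon$ and $L=\ln(1/\epsilon)\to\infty$, we find

$$\chi=\frac12\Big(\frac{3L}2\Big)^{2/3}+2^{-1/3}|a_1|+O\Big(\frac{\ln L}{L^{1/3}}\Big),\tag{1.3}$$

$$\frac1{M_\parallel}=1-\frac{\sqrt2}{12L}\,\psi'\Big(\frac{2+\sqrt2}4\Big)+o(1/L).\tag{1.4}$$

Here $a_1=-2.338\ldots$ is the first zero of the Airy function and $\psi$ is the digamma function. These two formulas rest on perturbation theory and matched asymptotics, and are not claimed as theorems.

Section 2 introduces the tools for cutting a correlated state, and Section 3 proves the theorem. Section 4 derives (1.3) and (1.4). Appendix A contains the proofs of two technical lemmas.

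## 2 Cutting the cloud

In this section we estimate the energy needed to isolate a group of particles. The strategy descends from the geometric localization methods used for large atoms [10,11]. The difficulty here is that the interaction becomes singular as $b\to0$, so a cut must never separate two interacting particles.

Constants $c,C>0$ may change from line to line and depend at most on $\kappa$. We write $B(z,r)$ for an open ball and $d(z)=\min_i|x_i-z|$.

**Measurements.** Let $F_\alpha$ be real, symmetric, Lipschitz functions of the configuration, with $\sum_\alpha F_\alpha^2=1$ on the support of a state $\Psi$. The sum may be an integral. We call this a measurement. The outcome $\alpha$ has probability $p_\alpha=\|F_\alpha\Psi\|^2$ and leaves the normalized state $\Psi_\alpha\propto F_\alpha\Psi$.

The IMS localization formula [10] states that

$$\sum_\alpha p_\alpha\langle H\rangle_\alpha=\langle H+J\rangle_\Psi,\qquad J=\tfrac12\sum_\alpha|\nabla F_\alpha|^2,\tag{2.1}$$

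and likewise for $T$. We call $J$ the cost. It does not involve $W$. Three rules follow:

- **(M1)** The costs of successive measurements add. If the second depends on the first outcome, its cost is averaged over that outcome.
- **(M2)** For $F_\alpha=f_\alpha/(\sum_\beta f_\beta^2)^{1/2}$, the cost is at most $\frac12\sum|\nabla f_\alpha|^2/\sum f_\alpha^2$.
- **(M3)** The excess energy $e(\Psi)=\langle H\rangle_\Psi-E(Q)$ is nonnegative. Hence any set of outcomes of total probability at least $\frac12$ contains one with $e(\Psi_\alpha)\le2(e(\Psi)+\langle J\rangle)$.

We will measure $d(z)$, $\max_i|x_i|$ and similar ordered distances. Their gradients in $\mathbb R^{3Q}$ have length at most one, whatever the value of $Q$.

**Replacing particles.** Suppose that no particle comes within $b$ of the boundary of a set $\Omega$. Components with different numbers $k$ of particles in $\Omega$ then have no cross terms in the energy. Each lies in the tensor product of a $k$-fermion and a $(Q-k)$-fermion space, with $H=H_{\rm in}+H_{\rm out}$.

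We may trace out the inside and add new particles at distance at least $b$ from the remaining ones. This gives a mixed trial state, whose energy is $\langle H_{\rm out}\rangle$ plus that of the new particles.

To put $k'$ new particles in a ball of radius $r$, give each its own box, with sides and separations $cr k'^{-1/3}$. If this length exceeds $b$ they do not interact, and for any choice of spins

$$\langle T\rangle_{\rm new}\le Ck'^{5/3}/r^2.\tag{2.2}$$

As a first application, $B(0,Q^{1/6})$ contains $2Q$ disjoint balls of radius $3r$, with $r=cQ^{-1/6}$. In the ground state one of them, $B(z,3r)$, is empty with probability at least $\frac12$. Use a two-outcome measurement that interpolates between $d(z)=2r$ and $d(z)=3r$. By (M3), it produces a state of excess at most $C/r^2$ in which $B(z,2r)$ is empty. Adding one particle in $B(z,r)$ gives

$$E(Q+1)-E(Q)\le CQ^{1/3},\qquad\text{hence}\qquad E(Q)\le CQ^{4/3}.\tag{2.3}$$

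**The local spacing.** Let $\lambda(z)$ be the distance from $z$ to its $K$-th nearest particle, with $\lambda=\infty$ if there are fewer than $K$ particles. The next lemma turns (LT) into an operator inequality, similar to the nearest-neighbor bound of Lieb and Yau for free fermions [12].

**Lemma 1.** *There is $K\ge2$, depending only on $\kappa$, such that $T\ge\int\lambda(z)^{-5}\,dz$.*

Fix this $K$ and set $\lambda_t=\min(\lambda,t)$. For concentric balls $B_r$, the number of particles in $B_r$ obeys

$$N(B_r)\le C\int_{B_{r+t}}\lambda_t^{-3}.\tag{2.4}$$

Indeed, $\lambda_t$ is 1-Lipschitz, so the integral of $\lambda_t^{-3}$ over each ball $B(x_i,\lambda_t(x_i)/2)$ is at least $c$. A point $z$ of this ball has $|z-x_i|<\lambda(z)$, so it belongs to fewer than $K$ such balls.

**Lemma 2.** *Let $r,t>0$ and $b\le ct/Q$. There is a measurement with cost*

$$J\le\frac Ct\int_{B_{r+3t}}\lambda_t^{-4}\tag{2.5}$$

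*whose outcomes are divided into successes and failures. For every configuration, success has probability at least $\frac12$. Each success specifies a set $\Omega$ with $B_{r+t}\subset\Omega\subset B_{r+3t}$ such that no particle lies within $b$ of $\partial\Omega$.*

The cost (2.5) is a surface energy. It has one power of $1/\lambda$ fewer than the volume energy in Lemma 1, which is what allows us to absorb it below.

## 3 The many-body bound

We now look for an occupied ball next to an empty one, both of the size of the edge layer. We cannot assume anything about the density profile, so we locate them by measurement.

**A vacancy at the edge.**

**Lemma 3.** *Let $0<a\le\frac1{10}$. There are a radius $1\le R\le CQ^{2/3}$, points $y,x_0$ and a $Q$-particle state $\Phi$ such that, with $\ell=R^{-1/3}$,*

$$e(\Phi)\le Ca^{-5}\ell^{-2},\qquad \big||y|-R\big|\le C,\qquad|x_0-y|\le6\ell .$$

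*In every configuration of $\Phi$, the ball $B(y,2\ell)$ is empty and $B(x_0,a\ell)$ is occupied. The constants do not depend on $a$.*

*Proof.* Starting from a ground state, we make three measurements and select an outcome by (M3) after each.

*Step 1: the radius.* Measure $\max_i|x_i|$ with a sine window of unit width, at cost $\pi^2/2$. This gives a state of bounded excess with $R-2\le\max_i|x_i|\le R-1$ for some $R\ge1$. Since $T\ge0$, (2.3) implies $R\le CQ^{2/3}$.

*Step 2: the empty ball.* For each configuration define

$$U(s)=\int_{d(y)\le s\ell}e^{|y|/\ell}\,dy .$$

We claim that

$$U(4)\ge2U(3),\qquad U(5)\le CU(3).\tag{3.1}$$

For the first inequality, consider the map $y\mapsto y+\ell y/|y|$. It is injective, does not decrease volumes, and more than doubles the weight. It sends $\{d\le3\ell\}$ into $\{d\le4\ell\}$.

For the second, take a maximal set of particles with mutual distances at least $6\ell$. The balls of radius $3\ell$ around them are disjoint, and those of radius $11\ell$ cover $\{d\le5\ell\}$. The weight varies by a bounded factor on each ball.

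Let $\eta$ be the trapezoid equal to one on $[3,4]$ and zero outside $[2,5]$. Apply (M2) to $f_y=e^{|y|/2\ell}\eta(d(y)/\ell)$. We have

$$\int f_y^2\,dy\ge U(4)-U(3)\ge U(3),\qquad\int|\nabla f_y|^2\,dy\le\ell^{-2}U(5),$$

so the cost is at most $C\ell^{-2}$. The outcome $y$ guarantees $2\ell\le d(y)\le5\ell$, and hence $|y|\le R+4$.

The outermost particle alone gives $U(3)\ge c\ell^3e^{(R-2)/\ell}$. The probability of $|y|\le R-h$ is therefore at most $CR^4e^{-(h-2)R^{1/3}}$. For a suitable constant $h$ this is below $\frac12$ for all $R\ge1$, so we can select an outcome with $|y|>R-h$.

*Step 3: the occupied ball.* Apply (M2) to $f_x=(1-d(x)/a\ell)_+$ for $x\in B(y,6\ell)$. Some particle lies within $5\ell$ of $y$, so $\int f_x^2\,dx\ge c(a\ell)^3$. The cost is thus at most $Ca^{-5}\ell^{-2}$. The selected outcome is $x_0$. ∎

The length $\ell$ balances localization energy against the trapping force, $\ell^{-2}=R\ell$. Consequently

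$$|V-V(y)|\le C\ell^{-2}\quad\text{on }B(y,7\ell).\tag{3.2}$$

**Moving particles into the vacancy.** For $m=0,\pm1$ and $B_r=B(x_0,r)$, define

$$G_m=E(Q+m)-E(Q)-mV(y),\qquad I(r)=\Big\langle\int_{B_r}\lambda^{-5}\Big\rangle_\Phi .$$

Choose $a\ell\le r<r'\le2a\ell$ and apply Lemma 2 to $\Phi$ with $t=(r'-r)/4$. After a success, $\Omega$ contains $k\ge1$ particles. Remove them and put $k+m$ new particles in $B(y,\ell)$. This ball is at distance at least $\ell$ from all remaining particles.

Lemma 1, applied to the removed particles, gives

$$\langle T_{\rm in}\rangle_\alpha\ge\Big\langle\int_{B_r}(\lambda^{-5}-t^{-5})\Big\rangle_\alpha .$$

Here we used that if $z\in B_r$ and $\lambda(z)<t$, the $K$ particles nearest to $z$ all lie in $\Omega$. The variational principle, with (2.2) and (3.2), now yields

$$G_m+\Big\langle\int_{B_r}\lambda^{-5}\Big\rangle_\alpha\le e(\Phi_\alpha)+C\ell^{-2}\langle k^{5/3}\rangle_\alpha+C\ell^3t^{-5}.\tag{3.3}$$

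By (2.4) and Hölder's inequality,

$$k^{5/3}\le C(a\ell)^2\int_{B_{r'}}\lambda_t^{-5}.$$

After a failure we use only $0\le e(\Phi_\alpha)$. Let $p\ge\frac12$ be the total probability of success. Summing over outcomes with (2.1) gives

$$pG_m+\tfrac12I(r)\le e(\Phi)+C\Big\langle\int_{B_{r'}}\big(t^{-1}\lambda_t^{-4}+a^2\lambda_t^{-5}\big)\Big\rangle_\Phi+C\ell^3t^{-5}.$$

The factor $\frac12$ in front of $I(r)$ is valid because the success probability is at least $\frac12$ for each configuration separately.

The constant $C$ here is independent of $a$, so we can fix $a$ with $Ca^2\le2^{-8}$. Young's inequality gives $Ct^{-1}\lambda_t^{-4}\le2^{-8}\lambda_t^{-5}+C't^{-5}$. Using also $\lambda_t^{-5}\le\lambda^{-5}+t^{-5}$ and $t\le\ell$, we obtain

$$2pG_m+I(r)\le2^{-6}I(r')+C\ell^3(r'-r)^{-5}.\tag{3.4}$$

**Closing the estimate.** For $m=0$ we have $G_0=0$, and (3.4) can be iterated as in elliptic regularity theory [13]. With $r_j=(2-2^{-j})a\ell$ it reads

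$$I(r_j)\le2^{-6}I(r_{j+1})+C2^{5j}\ell^{-2}.$$

Summing the geometric series,

$$I(r_1)\le C\ell^{-2}+2^{-6(n-1)}I(r_n).$$

Lemma 1 and (2.3) give $I(r_n)\le\langle H\rangle_\Phi\le CQ^{4/3}$. We stop when $2^n$ is of order $Q^{2/9}$. Since $\ell\le1$, the result is

$$I(r_1)\le C\ell^{-2}.\tag{3.5}$$

Physically, the gas cannot be much denser than $\ell^{-3}$ next to a vacancy of size $\ell$, because it would gain energy by expanding into it.

The smallest width used is $t\ge c\ell Q^{-2/9}\ge cQ^{-4/9}$. The condition $b\le cQ^{-3/2}$ therefore permits every application of Lemma 2 and of (2.2).

Finally, insert (3.5) into (3.4) with $(r,r')=(r_0,r_1)$ and $m=\pm1$:

$$E(Q\pm1)\le E(Q)\pm V(y)+CR^{2/3}.\tag{3.6}$$

**Proof of the theorem.** The lower sign in (3.6), together with (2.3), gives

$$\tfrac12|y|^2\le E(Q)-E(Q-1)+CR^{2/3}\le CQ^{1/3}+CR^{2/3}.$$

Since $|y|\ge R-C$, this forces $R\le CQ^{1/6}$, so $R^{2/3}\le CQ^{1/9}$. Adding the two inequalities (3.6) cancels $V(y)$ and proves (a).

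For (b), set $\mu(q)=E(q)-E(q-1)$ and $D(q)=\mu(q+1)-\mu(q)=-2\Delta_{\rm stag}(q)$. Equations (2.3) and (3.6) give $|\mu(q)|\le Cq^{1/3}$. The sum of $D$ over the window telescopes, and (a) bounds its positive part $D_+$. Hence

$$\sum|D|=2\sum D_+-\sum D\le CPQ^{1/9}+CQ^{1/3}\le C'PQ^{1/9}.$$

For (c), let $E'(Q)$ be the lowest energy with $S_z\ne0$. The $z$-component of the spin of the remaining particles commutes with $H_{\rm out}$. In each of its sectors we can choose the $k\ge1$ new spins so that the total is nonzero. Thus (3.4) also holds with $G_m$ replaced by $E'(Q)-E(Q)$, and (3.5) proves (c). ∎

**Individual odd particle numbers.** Part (a) bounds the pairing gap centered on every even $Q$. For odd $Q$ we have the identity

$$2\Delta_{\rm stag}(Q)=2D(Q+1)+D(Q+2)-\big[E(Q+3)-2E(Q+1)+E(Q-1)\big].$$

Therefore $|\Delta_{\rm stag}(Q)|\le CQ^{1/9}$ holds without averaging wherever the even energies are convex, as they are in the large-charge expansion.

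**Position of the added fermion.** Applying (LT) to a state supported in $B(0,R)$ and using (2.3) gives $R\ge cQ^{1/6}$. So $\ell$ is of order $Q^{-1/18}$, like $\ell_\delta$. Whenever $|\Delta_{\rm stag}(Q)|=O(Q^{1/9})$, (3.6) also gives $|y|=\sqrt{2\mu(Q)}+O(\ell_\delta)$. Our trial state thus adds its fermion in Son's edge layer, although this was never imposed.

## 4 The $\epsilon$ expansion

We now turn to the coefficient. We take $Q\to\infty$ first, so that the edge is flat, and set $\ell_\delta=1$, so that $V-\mu=z$. Then $\chi$ is the lowest fermion energy, and $\Delta_{\rm stag}\simeq\chi(2\mu)^{1/3}\propto Q^{1/(3d)}$ in trap units.

**The self-consistent gap.** Near four dimensions, the fermion loop quadratic in the pairing field $\sigma$ has a pole [6],

$$\frac1{8\pi^2\epsilon}\,\sigma^*\big(i\partial_t+\tfrac14\nabla^2+2(\mu-V)\big)\sigma .$$

The propagator of $\sigma$ is therefore $O(\epsilon)$, and its fluctuations are perturbative. For large $\sigma$, the finite part of the loop is the potential $|\sigma|^3/12\pi^2$ (Eq. (11) of [6]). The grand potential per unit area is

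$$\int dz\Big[\frac1{8\pi^2\epsilon}\Big(\tfrac14\sigma'^2+2z\sigma^2\Big)+\frac{\sigma^3}{12\pi^2}+\dots\Big].\tag{4.1}$$

The finite part competes with the pole only where $\sigma\sim1/\epsilon$. There the loop momenta are of order $\sqrt\sigma\gg1$, so its local form is accurate. Its nonlocal part in the tail, the higher loops and the fermion self-energy are of relative order $\epsilon$ times powers of $L$. They are negligible at every order in $1/L$.

The saddle point of (4.1) is

$$\sigma(z)=\frac1\epsilon f(2z),\qquad f''=xf+f^2,\tag{4.2}$$

with $f\sim-x$ as $x\to-\infty$ and $f\to0$ as $x\to+\infty$. The first condition reproduces the bulk ratio $\sigma/\mu=2/\epsilon$.

The substitution $f=-x/2-2^{-2/3}Y(s)$, with $s=2^{-1/3}x$, gives $Y''=s^2-Y^2$ and $Y\sim-|s|$. Holmes [14] proved that this problem has exactly two solutions, one on each side of $-|s|$. The lower one is the unique solution with $f>0$. In its tail $f^2$ is negligible, so

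$$\sigma(z)\simeq\frac A\epsilon\,{\rm Ai}(2z),\qquad z\gg1,\tag{4.3}$$

where $A>0$ is independent of $\epsilon$. The gap remains large well outside the classical radius.

**Reflection from the tail.** A quasiparticle of energy $\mathcal E\geq 0$ and momentum $p$ along the edge satisfies

$$u''=2\big(z+\tfrac12p^2-\mathcal E\big)u+2\sigma v,\qquad v''=2\big(z+\tfrac12p^2+\mathcal E\big)v-2\sigma u.\tag{4.4}$$

The large gap expels it to some $z_0\gg1$. Near that point (4.3) is a steep wall, $\sigma\propto e^{-\beta z}$ with $\beta^2=8z_0$. Across the width $1/\beta$ of the wall, we can freeze the coefficients

$$\nu_\mp^2=\frac2{\beta^2}\big(z_0+\tfrac12p^2\mp\mathcal E\big).$$

Set $w=\sigma^2/4\beta^4$ and $\vartheta=w\partial_w$. Eliminating $v$ gives

$$\Big(\vartheta^2-\frac{\nu_-^2}4\Big)\Big(\big(\vartheta-\tfrac12\big)^2-\frac{\nu_+^2}4\Big)u=-wu .\tag{4.5}$$

Two solutions decay into the cloud, where $w\to\infty$. We need the combination without the power $w^{(1-\nu_+)/2}$, whose hole component grows outside. It is the Meijer function

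$$u=\int\frac{d\tau}{2\pi i}\,\Gamma\Big(\frac{\nu_-}2-\tau\Big)\Gamma\Big(-\frac{\nu_-}2-\tau\Big)\frac{\Gamma(\zeta-\tau)}{\Gamma(\zeta+\tau)}\,w^\tau,\qquad\zeta=\frac{1+\nu_+}2,\tag{4.6}$$

with a vertical contour to the left of all poles. Shifting $\tau$ by one verifies (4.5). Moving the contour to the left shows the decay at large $w$.

For $0<\nu_-\le\nu_+$, the outward-growing term $w^{-\nu_-/2}$ has coefficient proportional to

$$\frac{\Gamma(\nu_-)\,\Gamma(\zeta+\nu_-/2)}{\Gamma(\zeta-\nu_-/2)}\ne0 .$$

So no state is bound inside the wall. The lowest states lie outside it and have $\mathcal E-\frac12p^2-z_0=O(1)$. For them, up to $O(\beta^{-2})$,

$$\nu_-^2=0,\qquad\nu_+^2=\frac12+\frac{2p^2}{\beta^2}.$$

The double pole of (4.6) at $\tau=0$ then gives, for small $w$,

$$u\propto\ln w+2\gamma_E-2\psi(\zeta),$$

where $\gamma_E$ is Euler's constant. This is linear in $z$, so the tail acts as a hard wall at its zero. We define $z_0$ to be that point:

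$$\frac A\epsilon\,{\rm Ai}(2z_0)=2\beta^2e^{\psi(\zeta)-\gamma_E}.\tag{4.7}$$

**Results.** Outside the wall, (4.4) describes a free particle in a linear potential. Its levels are

$$\mathcal E_n(p)=z_0(p)+2^{-1/3}|a_{n+1}|+\tfrac12p^2+O(\beta^{-3}),\qquad n=0,1,\dots\tag{4.8}$$

The error comes from freezing the coefficients, which changes the wall position by a fraction $O(\beta^{-2})$ of its width.

With the Airy asymptotics, (4.7) becomes

$$\tfrac23(2z_0)^{3/2}=L-\tfrac54\ln z_0+O(1).$$

Inserting this into (4.8) at $n=p=0$ gives (1.3). It also gives $\beta^3\simeq12L$.

At fixed $\mathcal E-\frac12p^2$, the momentum enters (4.4) only through $\nu_+$. The derivative of the error in (4.8) with respect to $p^2$ is therefore $O(\beta^{-5})$. Differentiating (4.7), we find

$$\frac{\partial\mathcal E_0}{\partial(p^2)}=\frac12-\frac{\psi'(\zeta)}{2\nu_+\beta^3}+O(\beta^{-5}).$$

This is positive, so the minimum is at $p=0$. There the derivative equals $1/(2M_\parallel)$, with $\nu_+=1/\sqrt2$ and $\zeta=(2+\sqrt2)/4$. This gives (1.4).

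**Comparison with the sharp edge.** The LDA gap of [2] vanishes for $z>0$. Evaluate the square of the corresponding BdG Hamiltonian on a fixed smooth function supported in $z>0$. The result does not depend on the bulk ratio $\sigma/\mu$, so the lowest positive eigenvalue is bounded uniformly in that ratio.

The LDA value of $\chi$ thus stays finite as $\epsilon\to0$, while (1.3) diverges. The hard-wall constant $2^{-1/3}|a_1|$ is only the second term of the expansion. The first comes from the tail of the condensate, which the sharp edge discards.

## 5 Conclusions

We have studied the odd-even staggering without the approximations used in earlier treatments. The results are:

- In three dimensions, (LT) alone implies the bound $CQ^{1/9}$ for the pairing gap at every even $Q$, for the spin gap, and for the modulus of the staggering averaged over $Q^{2/9}$ consecutive particle numbers.
- Near four dimensions, the self-consistent theory has an edge fermion obeying Son's scaling. The two constants left free in the EFT of [2] are given by (1.3) and (1.4).
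- The sharp-edge Airy problem is a model of the edge whose error is not suppressed at large $Q$. The uncertainty in $\chi=0.72(2)$ does not include this error.

We have not proved a matching lower bound, and none can follow from (LT) alone, since free fermions satisfy it. The constant in the theorem is too large to be useful numerically, and an expansion in $1/\ln(1/\epsilon)$ cannot be extrapolated to $\epsilon=1$. A controlled value of $\chi$ in three dimensions remains open.

## Appendix A Proofs of Lemmas 1 and 2

**Testing a cube.** Let $\mathcal D$ be a dyadic cube with side $s$ and center $z_{\mathcal D}$. Define a measurement with outcomes *flagged* and *unflagged*, whose amplitudes are $\sin\phi$ and $\cos\phi$, where

$$\phi=\frac\pi2\min\{1,(5-\lambda(z_{\mathcal D})/s)_+\}.$$

If the cube is flagged, then $\lambda<6s$ throughout it. If it is unflagged, then $\lambda(z_{\mathcal D})>4s$. The cost is at most $\pi^2/8s^2$, and it vanishes unless $\lambda<6s$ throughout the cube.

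For any family of dyadic cubes on each of which $\lambda\le12s$, summing a geometric series gives

$$\sum_{\mathcal D}s^{3-j}=\int dz\sum_{\mathcal D\ni z}s^{-j}\le2\cdot12^j\int_{\bigcup\mathcal D}\lambda^{-j},\qquad j=4,5.\tag{A.1}$$

The same holds with $\lambda_t$ in place of $\lambda$.

**Proof of Lemma 1.** In this proof the constants are independent of $K$ and $\kappa$. Test all cubes in a finite family. By (M1) and (A.1), the cost is at most $C\int\lambda^{-5}$.

Fix an outcome $\alpha$, with density $n_\alpha$, and a configuration at which its amplitude is nonzero. Given $z$, let $\mathcal D\ni z$ be the cube with $\lambda(z)/3\le s<2\lambda(z)/3$, and suppose it belongs to the family. Since $\lambda(z_{\mathcal D})\le4s$, this cube must be flagged in $\alpha$.

It follows that $B(z,6s)$ contains at least $K$ particles in *every* configuration of $\Psi_\alpha$. The Hardy–Littlewood maximal function of the density therefore satisfies

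$$\mathcal Mn_\alpha(z)\ge cK\lambda(z)^{-3}.$$

The maximal operator is bounded on $L^{5/3}$, so (LT) gives

$$\langle T\rangle_\alpha\ge c\kappa\int(\mathcal Mn_\alpha)^{5/3}\ge c\kappa K^{5/3}\int\lambda^{-5},$$

where the last integral runs over the points $z$ whose cube is in the family. Average over configurations and outcomes, use (2.1), and let the family increase to all dyadic cubes. By monotone convergence,

$$\langle T\rangle\ge(c\kappa K^{5/3}-C)\Big\langle\int\lambda^{-5}\Big\rangle .$$

The subtraction is legitimate. For $K\ge2$ we have $\int\lambda^{-5}\le C\sum_{i<j}|x_i-x_j|^{-2}$, whose expectation is finite in any $H^1$ state by Hardy's inequality. It remains to choose $K$ so that the bracket is at least one. ∎

**Proof of Lemma 2.** Choose dyadic lengths $s_0\in(t/10,t/5]$ and $s_1\in[2Kb,4Kb)$. For small $c$, the condition $b\le ct/Q$ ensures $s_1\le s_0$. Draw $\rho$ uniformly from $[r+t,r+2t]$, which costs nothing. Test every cube with $s_1\le s\le s_0$ that meets the sphere $\partial B_\rho$.

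Declare failure if a cube of side $s_1$ is flagged. This requires a particle within $6s_1$ of the sphere. For any configuration, its probability is at most $12Qs_1/t\le\frac12$.

Otherwise the maximal unflagged cubes cover the sphere. For each of them, $B(z_{\mathcal D},4s)$ contains fewer than $K$ particles. Divide $[2s,4s]$ into $K$ intervals of length $\delta=2s/K$, with midpoints $\rho_j$. Let $d_j$ be the distance from the sphere $\partial B(z_{\mathcal D},\rho_j)$ to the nearest particle. One of the $K$ shells is empty, so some $d_j\ge\delta/2$.

Apply (M2) to

$$f_j=\min\{1,(4d_j/\delta-1)_+\}.$$

Since $\sum f_j^2\ge1$, the cost is at most $2K^3/s^2$. The outcome $j(\mathcal D)$ guarantees $d_j\ge\delta/4\ge b$. Set

$$\Omega=B_\rho\cup\bigcup_{\mathcal D}B\big(z_{\mathcal D},\rho_{j(\mathcal D)}\big).$$

The small open balls cover $\partial B_\rho$, so $\partial\Omega$ lies on their boundaries. Hence no particle is within $b$ of $\partial\Omega$. Since $5s_0\le t$, we also have $B_{r+t}\subset\Omega\subset B_{r+3t}$.

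A cube contributes to the cost only if $\lambda<6s$ on it, or its parent is flagged, or $s=s_0$. In all three cases $\lambda_t\le12s$ on the cube, and its contribution is at most $C/s^2$. It meets the random sphere with probability at most $2s/t$. By (A.1),

$$J\le\frac Ct\sum_{\mathcal D}\frac1s\le\frac Ct\int_{B_{r+3t}}\lambda_t^{-4}.\qquad∎$$
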